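\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,bm,bbm}
\usepackage[round,authoryear]{natbib}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bS}{\boldsymbol{\Sigma}}
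\newcommand{\bxi}{\boldsymbol{\xi}}
\allowdisplaybreaks[2]
\title{When is Hotelling's $T^2$ test conservative?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
For Gaussian observations in $\R^p$ with $p/n$ small, the transform $nT^2/(n+T^2)$ of Hotelling's statistic is close to $\chi_p^2$. The work of Efron and Eaton around 1970 suggested that the resulting test is conservative for all symmetric observations, but the tail inequality has been available only up to a constant factor, such as Pinelis's $2e^3/9$. We determine the dimensions in which this factor can be removed. There is an absolute constant $\alpha_0>0$ such that, for every $p\ge5$ and every $\alpha\le\alpha_0$, the chi-square test has size at most $\alpha$ for every sample size and every orthant symmetric sample. No moments, no common distribution and no independence of coordinates are required. As $p\to\infty$, the range of valid levels tends to $(0,1/2)$, which is the largest possible. For $p\le4$, no level is valid. The result follows from a Rademacher--Gaussian tail comparison with constant one: if $\bL$ is a projection of rank $p\ge5$ and $u\ge p+K\sqrt p$, then $\PP(\boldsymbol\varepsilon^\top\bL\boldsymbol\varepsilon\ge u)$ is smaller than $\PP(\chi_p^2\ge u)$, by a relative amount of exact order $\min\{1,(u/p-1)^2\sum_jL_{jj}^2\}$. The proof combines a spherical change of measure, the Brascamp--Lieb inequality and a mean value estimate for theta series. The threshold five comes from the lattice point problem for spheres.
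\end{abstract}

\section{Introduction}

Let $\mathbf x_1,\ldots,\mathbf x_n$ be observations in $\R^p$, where $p<n$. The classical test that they are centered at the origin, due to \citet{Hotelling1931}, rejects for large values of
\[
 T_n^2=n\bar{\mathbf x}^\top\mathbf S^{-1}\bar{\mathbf x},\qquad
 \bar{\mathbf x}=\frac1n\sum_{j=1}^n\mathbf x_j,\qquad
 \mathbf S=\frac1n\sum_{j=1}^n(\mathbf x_j-\bar{\mathbf x})(\mathbf x_j-\bar{\mathbf x})^\top .
\]
For a centered Gaussian sample, $(n-p)T_n^2/(np)$ has the law $F_{p,n-p}$. Equivalently,
\begin{equation}
 Q_n=\frac{nT_n^2}{n+T_n^2}
\end{equation}
is $n$ times a beta variable with parameters $p/2$ and $(n-p)/2$. This law is close to $\chi_p^2$ when $p/n$ is small.

Much is known about the persistence of these laws for other data. For $p=1$, \citet{GGM1997} identified the domain of attraction of the normal law (DAN) as the exact condition, and \citet{WangZhou2026} proved the corresponding necessity theorem in every fixed dimension. In proportional dimension, \citet{PanZhou2011} obtained a normal limit under a fourth moment. Our starting point is the paper of \citet{LiPanZhou2026}. For symmetric i.i.d.\ entries and $\limsup p/n<1$, they show that the $F$ approximation holds exactly in DAN, and exactly when the leverages of the observations are asymptotically equal. Error bounds and moderate deviations under moment conditions are given by \citet{LiuShaoShiXu2026}.

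These are approximation theorems, and their hypotheses concern tails that a finite sample does not reveal. A user of the test needs a one-sided statement, namely that the nominal level is not exceeded. \citet{Efron1969}, for $p=1$, and \citet{EatonEfron1970}, for general $p$, studied this under symmetry alone. They reduced $Q_n$ to a quadratic form in random signs whose moments are at most those of $\chi_p^2$, which suggests that the test is conservative. Moment inequalities do not give tail inequalities, however. Building on \citet{Eaton1970}, \citet{Pinelis1994} proved that
\begin{equation}\label{eq:pinelis}
 \PP(Q_n\ge u)\le\frac{2e^3}{9}\,\PP(\chi_p^2\ge u),\qquad u>0,
\end{equation}
where $2e^3/9=4.46\ldots$. For $p=1$ the best factor is $3.17\ldots$; see \citet{BentkusDzindzalieva2015}. We ask for which dimensions and levels \eqref{eq:pinelis} holds with factor one.

We show that the answer changes between dimensions four and five. For $p\ge5$, the factor can be removed for all $u\ge p+K\sqrt p$, with an absolute constant $K$. For large $p$, any $K>0$ will do. The ordinary chi-square critical value then gives a test that is exactly valid for every $n$ and every symmetric distribution. We also find the order of the slack, which is governed by the sum of squared leverages. Thus the quantity that obstructs the approximation in \citet{LiPanZhou2026} always acts in the safe direction. For $p\le4$, the inequality with factor one fails at every $u>0$.

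The number five is familiar from the central limit theorem for quadratic forms of i.i.d.\ sums. There the error $O(1/n)$ was obtained by \citet{BentkusGotze1997} for $p\ge9$ and by \citet{GotzeZaitsev2014} for $p\ge5$, following the lattice point theorem of \citet{Gotze2004}. \citet{FangLiuShao2023} proved a moderate deviation version. We use the method behind these results. They bound the size of the error in a fixed dimension, whereas we need its sign, for arbitrary summands, in all dimensions and in the whole upper tail.

Section~\ref{sec:main} states the results and describes the argument. Section~\ref{sec:high} treats $p\ge5$ and Section~\ref{sec:low} treats $p\le4$. The two Fourier estimates are proved in Appendix~\ref{app:aux}, and Appendix~\ref{app:tech} contains the general tools.

\textbf{Notation.} The letters $C,c$ stand for positive absolute constants, which need not be the same at each occurrence. In particular they do not depend on $n$ or $p$. We write $a\asymp b$ if $cb\le a\le Cb$, and $a\wedge b=\min(a,b)$. The vector $\boldsymbol\varepsilon=(\varepsilon_j)$ has independent uniform signs, $\mathbf g$ is a standard Gaussian vector, and $N$ is a standard normal variable with density $\phi$. The density of $\chi_p^2$ is $f_p$, its tail is $\bar F_p(u)=\PP(\chi_p^2\ge u)$, and $\chi^2_{p,\alpha}$ solves $\bar F_p(\chi^2_{p,\alpha})=\alpha$. Finally, $d_K$ is the Kolmogorov distance, $\|\cdot\|_{\rm F}$ is the Frobenius norm and $\preceq$ is the positive semidefinite order.

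\section{Main results}\label{sec:main}

\subsection{Basic definitions}

The data matrix $\mathbf X=(\mathbf x_1,\ldots,\mathbf x_n)$ is \emph{orthant symmetric} if its law is unchanged when any set of columns is multiplied by $-1$. Independent observations with $\mathbf x_j\stackrel d=-\mathbf x_j$ are the basic example. We put $T_n^2=Q_n=0$ when $\mathbf S$ is singular. A level $\alpha\in(0,1)$ is \emph{valid in dimension $p$} if
\[
 \PP(Q_n\ge\chi^2_{p,\alpha})\le\alpha
\]
for every $n>p$ and every orthant symmetric $p\times n$ matrix $\mathbf X$.

Let $\bL$ be the orthogonal projection onto the row space of $\mathbf X$. The matrix $\mathbf S$ is invertible exactly when $\bL$ has rank $p$ and $\mathbf 1^\top\bL\mathbf 1<n$. In that case the Sherman--Morrison formula gives $Q_n=\mathbf 1^\top\bL\mathbf 1$. Changing the signs of columns conjugates $\bL$ by a diagonal sign matrix. Hence, under orthant symmetry,
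\begin{equation}\label{eq:reduction}
 Q_n\le\mathbf 1^\top\bL\mathbf 1\stackrel d=Q_{\bL},\qquad
 Q_{\bL}:=\boldsymbol\varepsilon^\top\bL\boldsymbol\varepsilon,
\end{equation}
with $\boldsymbol\varepsilon$ independent of $\mathbf X$. For a deterministic projection $\bL$ of rank $p$, define
\begin{equation}
 \kappa=\sum_jL_{jj}^2,\qquad \lambda=\kappa/p\in(0,1].
\end{equation}
Then $\E Q_{\bL}=p$ and $\operatorname{Var}Q_{\bL}=2p(1-\lambda)$. Pinelis's inequality \eqref{eq:pinelis} holds for $Q_{\bL}$ in place of $Q_n$.

\subsection{Dimension at least five}

\begin{theorem}\label{thm:level}
\begin{itemize}
\item[(i)] There is an absolute constant $\alpha_0>0$ such that every level $\alpha\le\alpha_0$ is valid in every dimension $p\ge5$.
\item[(ii)] For each $\alpha_1<1/2$ there is $p_1$ such that every level $\alpha\le\alpha_1$ is valid in every dimension $p\ge p_1$.
\end{itemize}
\end{theorem}

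Gaussian samples with $n\to\infty$ show that no smaller critical value depending only on $p$ and $\alpha$ has this property. Nor can the $F$ critical values be used: a row space close to $\mathbf 1$ makes $T_n^2$ arbitrarily large with probability at least $2^{-n}$. Our proof does not give useful numerical values for $\alpha_0$ and $p_1$. In particular, it does not identify the smallest dimension in which the level $0.05$ is valid.

The main step is the following comparison of tails.

\begin{theorem}\label{thm:tail}
There are absolute constants $K,c,C>0$ with the following property. Let $\bL$ be an orthogonal projection of rank $p\ge5$, let $u\ge p+K\sqrt p$, and put $A=(u/p-1)^2\kappa$. Then
\begin{equation}\label{eq:tail}
 c\,(A\wedge1)\le1-\frac{\PP(Q_{\bL}\ge u)}{\PP(\chi_p^2\ge u)}\le C\,(A\wedge1).
\end{equation}
In particular, $\PP(Q_{\bL}\ge u)<\PP(\chi_p^2\ge u)$.
\end{theorem}

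Since $\bL$ is arbitrary, this applies conditionally on the data. For $p\ge5$, the exact sign-flip $p$-value of Hotelling's test is at most the chi-square $p$-value whenever the latter is at most $\alpha_0$. Near the center of the distribution we use an expansion whose error is small relative to $\lambda$, however fast $\lambda$ tends to zero.

\begin{theorem}\label{thm:central}
For every orthogonal projection of rank $p\ge5$,
\begin{equation}\label{eq:BE}
 d_K(Q_{\bL},\chi_p^2)\le C\lambda.
\end{equation}
Along any sequence of projections with $p\to\infty$ and $\lambda\to0$, uniformly in $x\in\R$,
\begin{equation}\label{eq:edgeworth}
 \PP\big(Q_{\bL}\ge p+x\sqrt{2p}\big)=\bar F_p\big(p+x\sqrt{2p}\big)-\frac\lambda2\,x\phi(x)+o(\lambda).
\end{equation}
\end{theorem}

This also sharpens the $F$ approximation when the rank or the nullity is small. As in \citet{LiPanZhou2026}, let $m=n-p$, let $\eta_n$ be the probability that $\mathbf S$ is singular, and put
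\[
 \delta_{n,p}=\frac n{pm}\sum_{j=1}^n(L_{jj}-p/n)^2
\]
if $\bL$ has rank $p$, and $\delta_{n,p}=0$ otherwise.

\begin{corollary}\label{cor:F}
If $\mathbf X$ is orthant symmetric and $p\wedge m\ge5$, then
\[
 d_K\Big(\frac m{np}T_n^2,F_{p,m}\Big)\le C\Big(\E\delta_{n,p}+\frac{p\wedge m}n+\eta_n\Big).
\]
\end{corollary}

For fixed $p$ or $m$, the bounds in Proposition~3.3 of that paper contain the eighth root of a maximal diagonal entry and a term $n^{-1/4}$.

\subsection{Dimension at most four}

Both restrictions in Theorem~\ref{thm:level} are necessary.

\begin{theorem}\label{thm:low}
If $p\le4$, no level is valid in dimension $p$. More precisely, let $n=pb$ and $\mathbf x_j=\varepsilon_j\mathbf e_{\lceil j/b\rceil}$, where $\mathbf e_1,\ldots,\mathbf e_p$ are the coordinate vectors. Then, for every $u>0$,
\begin{equation}\label{eq:low}
 \limsup_{b\to\infty}b\,\big\{\PP(Q_n\ge u)-\PP(\chi_p^2\ge u)\big\}=+\infty.
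\end{equation}
\end{theorem}

These observations are independent and symmetric. They are identically distributed only for $p=1$.

\begin{example}[Levels above one half]
Let $\mathbf x_j=\varepsilon_j\mathbf e_j$ for $j\le p$ and $\mathbf x_j=\mathbf 0$ for $p<j\le n$. Then $Q_n=p$. The median of $\chi_p^2$ is less than $p$, so no level $\alpha\ge1/2$ is valid in any dimension.
\end{example}

\subsection{Proof strategy}

\subsubsection{A spherical change of measure}
Write $Q_{\bL}=\|\bY\|^2$, where $\bY=\sum_j\varepsilon_j\bv_j$ has identity covariance. The ratio $H(\by)$ of the Laplace transforms of $\bY$ and $\mathbf g$ is at most one. We tilt by $e^{\by^\top\bY}$ and average $\by$ over the sphere $\|\by\|^2=u-p$. The ratio of the two tails then equals the spherical average of $H$, plus an error that compares the two tilted laws. The average is at most $1-c(A\wedge1)$. The task is to make the error $o(A)$, although $A$ may be arbitrarily small. Mixtures of tilts were used for quadratic forms by \citet{FangLiuShao2023}. Large values of $A$ are reduced to bounded ones by the comparison of \citet{Eaton1970}, with cubic test functions as in \citet{Pinelis1994}.

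\subsubsection{Low frequencies}
The ratio of the tilted characteristic functions is a Gaussian integral of a product, with one factor for each $\bv_j$. The identity $\sum_j\bv_j\bv_j^\top=\mathbf I_p$ is precisely the hypothesis of the geometric Brascamp--Lieb inequality. That inequality reduces the estimate to one-dimensional integrals, with no loss in $p$.

\subsubsection{High frequencies and criticality of dimension five}
The vector $\bY$ may live on a lattice of mesh $\sqrt\lambda$, so frequencies up to $1/\lambda$ matter. Following \citet{BentkusGotze1997} and \citet{GotzeZaitsev2014}, we bound the characteristic function by theta series. Since our summands have arbitrary lengths and directions, we select five of them at random and use H\"older's inequality, in the spirit of \citet{Esseen1966}. In dimension at least five the lattice effect is $O(\lambda)$, and the gain from $H$ dominates it. In lower dimensions it can be an arbitrarily large multiple of $\lambda$.

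\section{Proofs in dimension at least five}\label{sec:high}

Throughout this section $p\ge5$ and $Q=Q_{\bL}$. Choose $\bv_j\in\R^p$ with $L_{jk}=\bv_j^\top\bv_k$, and discard those that vanish. Then
\[
 \sum_j\bv_j\bv_j^\top=\mathbf I_p,\qquad \ell_j:=\|\bv_j\|^2\in(0,1],\qquad
 Q=\|\bY\|^2,\quad \bY=\sum_j\varepsilon_j\bv_j .
\]
Let $h(\eta)=e^{-\eta^2/2}\cosh\eta$. For $\by\in\R^p$ put
\[
 s_j=\bv_j^\top\by,\qquad \Xi=\sum_js_j^4,\qquad
 H(\by)=\prod_jh(s_j)=e^{-\|\by\|^2/2}\,\E e^{\by^\top\bY}.
\]
For real $s$ we have
\begin{equation}\label{eq:h}
 c\,(s^4\wedge s^2)\le-\log h(s)\le s^4/12 .
\end{equation}
Since $a\mapsto a\wedge\sqrt a$ is subadditive, it follows that
\begin{equation}\label{eq:H}
 1-\Xi/12\le H(\by)\le\exp\{-c(\Xi\wedge\sqrt\Xi)\}.
\end{equation}

Let $\E^{\by}$ denote expectation under the law with density proportional to $e^{\by^\top\bY}$. Under this law the signs are independent with means $\tanh s_j$. Set $w=\|\by\|^2$, $u=p+w$ and $Q^{\rm G}=\|\by+\mathbf g\|^2$, and define
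\[
 \varphi_{\by}(t)=\E^{\by}e^{\ii tQ/2},\qquad
 \varphi^{\rm G}_{\by}(t)=\E e^{\ii tQ^{\rm G}/2}=(1-\ii t)^{-p/2}\exp\Big\{\frac{\ii tw}{2(1-\ii t)}\Big\}.
\]
With $\rho=|t|/\sqrt{1+t^2}$, the inequality $\log(1+t^2)\ge\rho^2$ gives
\begin{equation}\label{eq:gauss-cf}
 |\varphi^{\rm G}_{\by}(t)|=(1+t^2)^{-p/4}e^{-w\rho^2/2}\le C(1+|t|)^{-5/2}e^{-u\rho^2/4}.
\end{equation}
The next two lemmas are proved in Appendix~\ref{app:aux}. In both, $c_*>0$ is a small absolute constant.

\begin{lemma}\label{lem:lowfreq}
Let $0<\theta\le1$ and $\Delta=\theta^{-3}(\kappa+\Xi)/u$. If $\theta\Xi\le1$ and $\Delta\le c_*$, then for $|t|\le\Delta^{-9/20}$,
\[
 H(\by)\,|\varphi_{\by}(t)-\varphi^{\rm G}_{\by}(t)|
 \le C\big\{\theta\Xi+\Delta u\,t^2\log^2(2+|t|)\big\}(1+|t|)^{-5/2}e^{-u\rho^2/8}.
\]
\end{lemma}

\begin{lemma}\label{lem:highfreq}
If $\lambda\le c_*$ and $\lambda\Xi\le c_*$, then for $1\le T_1\le T\le1/\lambda$,
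\[
 \int_{T_1}^T|\varphi_{\by}(t)|\,\frac{\mathrm dt}t\le C\big(T_1^{-5/2}+\lambda\sqrt{T\lambda}\big).
\]
\end{lemma}

Given $u>p$, let $\langle\cdot\rangle$ denote the average over $\by$ uniform on the sphere $\|\by\|^2=w=u-p$. Put $z=w/\sqrt u$, and recall that $A=\kappa w^2/p^2$. Then
\begin{equation}\label{eq:scales}
 z^2\le w\le u,\qquad \kappa/u\le\lambda\le A/z^2,\qquad
 \langle\Xi\rangle=\frac{3\kappa w^2}{p(p+2)}\le3A .
\end{equation}
We shall also use two bounds for the chi-square law. If $z\ge2$ and $b=u/w$, then
\begin{equation}\label{eq:mills}
 \bar F_p(u)\ge c\,bf_p(u),\qquad \bar F_p(u+ab)\le Ce^{-a/2}\bar F_p(u)\quad(a\ge-1).
\end{equation}
Indeed, $\log\{f_p(u+ab)/f_p(u)\}=(p/2-1)\log(1+a/w)-ab/2$. This is at most $1-a/2$ for $a\ge-1$, and at least $-1$ for $0\le a\le1$. Integration in $a$ gives \eqref{eq:mills}.

\begin{proposition}\label{prop:ratio}
For each $A_1\ge1$ there is $z_1$, depending only on $A_1$, such that for $A\le A_1$ and $z\ge z_1$,
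\[
 \Big|\frac{\PP(Q\ge u)}{\bar F_p(u)}-\langle H\rangle\Big|\le CAz^{-1/4}.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: change of measure.} Let $W(q)=\langle e^{\sqrt q\,y_1}\rangle$ and
\[
 \psi(q)=\mathbbm 1_{\{q\ge u\}}W(u)/W(q),\qquad D=\E\psi(Q^{\rm G}).
\]
The number $D$ is the same for all $\by$ on the sphere. Since $W(\|\mathbf x\|^2)=\langle e^{\by^\top\mathbf x}\rangle$,
\[
 W(u)\PP(Q\ge u)=e^{w/2}\big\langle H(\by)\,\E^{\by}\psi(Q)\big\rangle,\qquad
 W(u)\bar F_p(u)=e^{w/2}D .
\]
Therefore
\begin{equation}\label{eq:ratio}
 \frac{\PP(Q\ge u)}{\bar F_p(u)}-\langle H\rangle
 =\frac1D\Big\langle H(\by)\big\{\E^{\by}\psi(Q)-D\big\}\Big\rangle .
\end{equation}

The density of $Q^{\rm G}$ is $f_{p,w}=e^{-w/2}Wf_p$. Fourier inversion and \eqref{eq:gauss-cf} give $\sup f_{p,w}\le C/\sqrt u$. Moreover,
\[
 \log\varphi^{\rm G}_{\by}(t)=\ii tu/2-(p+2w)t^2/4+O(u|t|^3),\qquad |t|\le1/2 .
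\]
Together with \eqref{eq:gauss-cf}, this yields $f_{p,w}(u)\sqrt{4\pi(p+2w)}\to1$ as $u\to\infty$, uniformly in $p$. For large $z$, \eqref{eq:mills} now gives
\begin{equation}\label{eq:D}
 D=f_{p,w}(u)\,\bar F_p(u)/f_p(u)\ge c/z .
\end{equation}

Next, $W(q)=\Omega(\sqrt{wq})$, where $\Omega$ is the Laplace transform of a coordinate of a uniform unit vector. Thus $\log\Omega$ is convex, and $\Omega'/\Omega=I_{p/2}/I_{p/2-1}$ in terms of modified Bessel functions. The recurrence $I_{p/2-1}(r)=(p/r)I_{p/2}(r)+I_{p/2+1}(r)$ and the bound $I_{p/2+1}\le I_{p/2}$ give $\Omega'(r)/\Omega(r)\ge r/(p+r)$. At $r=\sqrt{wu}$ this is at least $r/(2u)$. By convexity, $\psi(q)\le\exp\{-z(\sqrt q-\sqrt u)/2\}$, and so
\begin{equation}\label{eq:psi}
 \int\psi(q)\dd q\le Cu/w .
\end{equation}

\emph{Step 2: smoothing.} For every compact interval $I$ and $T>0$, Selberg's functions $F_-\le\mathbbm 1_I\le F_+$ are continuous and integrable, have Fourier transforms supported in $[-T,T]$, and satisfy $\int|F_\pm-\mathbbm 1_I|=2\pi/T$; see \citet{Vaaler1985}. In particular, $|\widehat F_\pm(t)|\le(|I|\wedge2/|t|)+2\pi/T$. The function $\psi$ decreases from one to zero on $[u,\infty)$. It is therefore a probability mixture of indicators of intervals, whose mean length is $\int\psi$. Using \eqref{eq:psi} and the bound on $f_{p,w}$, we obtain for $T\ge1$
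\begin{equation}\label{eq:smoothing}
 |\E^{\by}\psi(Q)-D|\le C\int_{-T}^T\Big(\frac uw\wedge\frac1{|t|}\Big)|\varphi_{\by}(t)-\varphi^{\rm G}_{\by}(t)|\dd t+\frac C{T\sqrt u}.
\end{equation}

\emph{Step 3: the error.} Take $\theta=z^{-1/4}$ and $T=1/\lambda$, and suppose first that $\Xi\le z^{1/4}$. By \eqref{eq:scales}, for large $z$ we have $\Delta\le2/z$, and both lemmas apply. Let $T_1=\Delta^{-9/20}$, multiply \eqref{eq:smoothing} by $H(\by)\le1$, and split the integral into three ranges.

By Lemma~\ref{lem:lowfreq}, the range $|t|\le1$ contributes at most
\[
 C\frac uw\int_{\R}(\theta\Xi+\Delta ut^2)e^{-ut^2/16}\dd t\le\frac Cz(\theta\Xi+\Delta).
\]
The range $1\le|t|\le T_1$ contributes at most $Ce^{-u/16}(\theta\Xi+\Delta u)$, because $t^{-3/2}\log^2(2+t)$ is integrable at infinity. Since $z\le\sqrt u$, this satisfies the same bound. The range $T_1\le|t|\le T$, if nonempty, contributes at most $C(\Delta^{9/8}+\lambda)$ by Lemma~\ref{lem:highfreq} and \eqref{eq:gauss-cf}. Hence
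\[
 H(\by)\,|\E^{\by}\psi(Q)-D|\le C\big(z^{-5/4}\Xi+\Delta+\lambda\big).
\]
By \eqref{eq:scales}, $\langle\Delta\rangle\le4Az^{-5/4}$, so the right side has average at most $CAz^{-5/4}$.

The set where $\Xi>z^{1/4}$ has measure at most $3A$. On it, $H\le\exp(-cz^{1/8})$ by \eqref{eq:H}, and $|\E^{\by}\psi(Q)-D|\le1$. Its contribution is also at most $CAz^{-5/4}$. Substitution in \eqref{eq:ratio}, with \eqref{eq:D}, proves the proposition.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:tail}}

If $w\ge K\sqrt p$ with $K\ge1$, then $z^2\ge\frac12\min(w^2/p,w)\ge K/2$. It suffices to prove \eqref{eq:tail} when $z$ exceeds an absolute constant.

We first estimate $\langle H\rangle$. Write $s_j=\sqrt{a_j}\,\xi_j$ with $a_j=\ell_jw/p$, so that $\sum_ja_j^2=A$. Each $\xi_j$ is distributed as a coordinate of a uniform point on the sphere of radius $\sqrt p$, and has density at most $(2\pi)^{-1/2}$. Let $0<\eta\le1/4$. By Markov's inequality, with probability at least $1-2\eta$ the indices with $|\xi_j|\ge\eta$ carry at least half of the sum $\sum_j(a_j^2\wedge a_j)\ge A\wedge\sqrt A$. Thus \eqref{eq:h} gives
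\[
 \langle H\rangle\le2\eta+(1-2\eta)\exp\{-c\eta^4(A\wedge\sqrt A)\}.
\]
Together with \eqref{eq:H} and \eqref{eq:scales}, this shows that
\begin{equation}\label{eq:gain}
 1-A/4\le\langle H\rangle\le1-c(A\wedge1),\qquad \langle H\rangle\le\gamma(A),
\end{equation}
for a universal nonincreasing function $\gamma$ tending to zero at infinity.

Let $A_0\ge1$ be an absolute constant, to be fixed below. For $A\le2A_0$ and $z$ large, \eqref{eq:tail} follows from \eqref{eq:gain} and Proposition~\ref{prop:ratio}. For $A>2A_0$ the upper bound in \eqref{eq:tail} is trivial, and it remains to show that $\PP(Q\ge u)\le\bar F_p(u)/2$.

Let $k=\lfloor A/A_0\rfloor$, and replace each $\bv_j$ by $k$ copies of $\bv_j/\sqrt k$. This gives another projection of rank $p$, with quadratic form $Q'$ and with $\kappa$ replaced by $\kappa/k$. Put $b=u/w=w/z^2$. By Lemma~\ref{lem:eaton},
\[
 \PP(Q\ge u)\le\E\Big(1+\frac{Q-u}b\Big)_+^3\le\E\Big(1+\frac{Q'-u}b\Big)_+^3
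 =\int_{-1}^\infty3(1+a)^2\,\PP(Q'\ge u+ab)\dd a .
\]
For $-1\le a\le z^2/2$, the parameters of $Q'$ at the threshold $u+ab$ satisfy $z'\ge z/2$ and $A_0/2\le A'\le5A_0$. We apply Proposition~\ref{prop:ratio} in this range and \eqref{eq:pinelis} for larger $a$. In view of \eqref{eq:mills} and \eqref{eq:gain},
\[
 \frac{\PP(Q\ge u)}{\bar F_p(u)}\le C\big\{\gamma(A_0/2)+A_0z^{-1/4}+e^{-z^2/8}\big\}
\]
once $z$ is large in terms of $A_0$. Here $C$ does not depend on $A_0$. Fix $A_0$ with $C\gamma(A_0/2)\le1/4$, and then take $z$ large. The right side is at most $1/2$, as required. \qed

\subsection{Proof of Theorem~\ref{thm:central}}

We may assume that $\lambda\le c_*$. Take $\by=\mathbf 0$ and $\theta=1$, so that $u=p$ and $\Delta=\lambda$. Let $T_1=\lambda^{-9/20}$. Lemma~\ref{lem:lowfreq} gives
\begin{equation}\label{eq:c1}
 |\varphi_{\mathbf 0}(t)-\varphi^{\rm G}_{\mathbf 0}(t)|\le C\lambda p\,t^2\log^2(2+|t|)(1+|t|)^{-5/2}e^{-p\rho^2/8},\qquad|t|\le T_1 .
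\end{equation}
For $T\le1/\lambda$, Lemma~\ref{lem:highfreq} and \eqref{eq:gauss-cf} give
\begin{equation}\label{eq:c2}
 \int_{T_1\le|t|\le T}|\varphi_{\mathbf 0}(t)-\varphi^{\rm G}_{\mathbf 0}(t)|\,\frac{\mathrm dt}{|t|}\le C\lambda\big(\lambda^{1/8}+\sqrt{T\lambda}\big).
\end{equation}
The integral of \eqref{eq:c1} against $\mathrm dt/|t|$ is at most $C\lambda$. Esseen's smoothing inequality \citep[Section~XVI.3]{Feller1971} with $T=1/\lambda$ proves \eqref{eq:BE}.

Now let $p\to\infty$ and $\lambda\to0$. By the identity \eqref{eq:identity} below,
\[
 \frac{\varphi_{\mathbf 0}(t)}{\varphi^{\rm G}_{\mathbf 0}(t)}=M\Big(\frac{\ii t}{1-\ii t}\Big),\qquad
 M(\zeta):=\E\prod_jh\big(\sqrt\zeta\,\bv_j^\top\mathbf g\big).
\]
The function $h$ is even, $|h(\eta)|\le e^{|\eta|^2/2}$, and $h(\eta)=1-\eta^4/12+O(\eta^6)$. Hence $M$ is analytic in the unit disc, and its Taylor series begins with $1-\kappa\zeta^2/4$. Also $\log(1+|h(\eta)-1|)\le C(|\eta|^4\wedge|\eta|^2)$ for all complex $\eta$. For $|\zeta|\le c$, Lemma~\ref{lem:BL} gives
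\[
 1+|M(\zeta)-1|\le\prod_j\Big(\E\exp\big\{C(|\zeta|^2\ell_jN^4\wedge|\zeta|N^2)\big\}\Big)^{\ell_j}\le e^{C\kappa|\zeta|^2}.
\]
Thus $\{M(\xi/\sqrt p)-1\}/(\lambda\xi^2)$ is bounded by $C$ on the disc $|\xi|\le c\sqrt p\wedge\lambda^{-1/2}$, and equals $-1/4$ at zero. The radius tends to infinity. By the Schwarz lemma, this function tends to $-1/4$ locally uniformly. With $t=\tau\sqrt{2/p}$, it follows that, uniformly for bounded $\tau$,
\begin{equation}\label{eq:c3}
 e^{-\ii tp/2}\{\varphi_{\mathbf 0}(t)-\varphi^{\rm G}_{\mathbf 0}(t)\}=\tfrac12\lambda\tau^2e^{-\tau^2/2}+o(\lambda\tau^2).
\end{equation}
The leading term is the Fourier--Stieltjes transform of $\lambda x\phi(x)/2$.

Apply Esseen's inequality to the distribution function of $(Q-p)/\sqrt{2p}$ and to $1-\bar F_p(p+x\sqrt{2p})+\lambda x\phi(x)/2$, whose derivative is bounded by $C$. Use the cutoff $|t|\le T=p^{-1/4}/\lambda$. The smoothing error is $O(\lambda p^{-1/4})$, and \eqref{eq:c2} is $o(\lambda)$. By \eqref{eq:c3}, the range $|\tau|\le R$ contributes $o(\lambda)$ for each fixed $R$. By \eqref{eq:c1}, the remaining terms contribute at most $C\lambda(e^{-cR^2}+pe^{-p/16})$. Letting $R\to\infty$ proves \eqref{eq:edgeworth}. \qed

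\subsection{Proof of Theorem~\ref{thm:level}}

If $\bL$ has rank $r<p$, then $\bL\oplus\mathbf I_{p-r}$ has rank $p$ and a larger quadratic form. By \eqref{eq:reduction}, it suffices to prove
\begin{equation}\label{eq:goal}
 \PP(Q_{\bL}\ge u)\le\bar F_p(u),\qquad u=\chi^2_{p,\alpha},
\end{equation}
for deterministic projections of rank $p$. Theorem~\ref{thm:tail} gives (i) with $\alpha_0=\inf_{p\ge5}\bar F_p(p+K\sqrt p)$, which is positive by the central limit theorem.

If (ii) were false, \eqref{eq:goal} would fail along a sequence with $p\to\infty$ and with $x=(u-p)/\sqrt{2p}$ bounded below by a positive number. Theorem~\ref{thm:tail} bounds $x$ above. Pass to a subsequence with $x\to x_*\in(0,\infty)$ and $\lambda\to\lambda_*\in[0,1]$. If $\lambda_*=0$, this contradicts \eqref{eq:edgeworth}.

Suppose that $\lambda_*>0$. We have $Q_{\bL}-p=\boldsymbol\varepsilon^\top\mathbf D\boldsymbol\varepsilon$, where $\mathbf D=\bL-\diag\bL$ has norm at most one. The variance is $\sigma^2=2p(1-\lambda)$. For symmetric matrices with zero diagonal, $\boldsymbol\varepsilon^\top\mathbf D\boldsymbol\varepsilon/\sigma$ is asymptotically standard normal when $\|\mathbf D\|/\sigma\to0$; see \citet{deJong1987} or \citet[Lemma~3.2]{LiPanZhou2026}. Hence $(Q_{\bL}-p)/\sqrt{2p}$ converges in law to $\sqrt{1-\lambda_*}\,N$. For $\lambda_*=1$ this follows from Chebyshev's inequality instead. Since $\PP(\sqrt{1-\lambda_*}\,N\ge x_*)<\PP(N\ge x_*)$, we again have a contradiction. \qed

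\subsection{Proof of Corollary~\ref{cor:F}}

If $\bL$ has rank $p$, the values of $\lambda$ for $\bL$ and $\mathbf I_n-\bL$ are $p/n+(m/n)\delta_{n,p}$ and $m/n+(p/n)\delta_{n,p}$. Apply \eqref{eq:BE} conditionally to the projection of smaller rank. Do the same for a Gaussian sample, for which $\E\delta_{n,p}=2/(n+2)$. By \eqref{eq:reduction} and the triangle inequality, the Kolmogorov distance between $\mathbf 1^\top\bL\mathbf 1$ and its Gaussian counterpart satisfies the asserted bound. Outside an event of probability $\eta_n$, the statistic $T_n^2$ is a fixed increasing function of $\mathbf 1^\top\bL\mathbf 1$. \qed

\section{Proof in dimension at most four}\label{sec:low}

We prove Theorem~\ref{thm:low}. In this section the implied constants may depend on $u$. Let $V_p$ be the volume of the unit ball, and let
\[
 E_p(x)=\#\{\mathbf k\in\Z^p:\|\mathbf k\|^2\le x\}-V_px^{p/2}.
\]
The quotient $E_p(x)/\omega_p(x)$ has a negative lower limit, possibly $-\infty$, as $x\to\infty$, for
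\[
 \omega_1=1,\qquad \omega_2=x^{1/4},\qquad \omega_3=(x\log x)^{1/2},\qquad \omega_4=x\log\log x .
\]
The case $p=1$ is elementary. The others are due to \citet{Hardy1915}, \citet{Szego1926} and \citet{AdhikariPetermann1991}, respectively. Consequently,
\begin{equation}\label{eq:omega}
 \liminf_{x\to\infty}x^{1-p/2}E_p(x)=-\infty,\qquad p\le4 .
\end{equation}

Let $b$ be even and $d=2/\sqrt b$. For the sample in the theorem, $\mathbf 1^\top\bL\mathbf 1=\|\bY\|^2$, where the coordinates of $\bY$ are independent normalized sums of $b$ signs. Thus $\bY\in d\Z^p$. Let $\phi_p$ be the standard Gaussian density on $\R^p$. Stirling's formula gives
\[
 \PP(\bY=\mathbf x)=d^p\phi_p(\mathbf x)\{1+O(1/b)\},\qquad \mathbf x\in d\Z^p,\quad\|\mathbf x\|^2\le u .
\]
With $\phi_*=(2\pi)^{-p/2}e^{-u/2}$, write
\[
 \phi_p(\mathbf x)\mathbbm 1_{\{\|\mathbf x\|^2<u\}}=\phi_*\mathbbm 1_{\{\|\mathbf x\|^2<u\}}+(\phi_p(\mathbf x)-\phi_*)_+ .
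\]
The midpoint rule for the last function has error $O(d^2)$. Indeed, the error is $O(d^{p+2})$ on each of the $O(d^{-p})$ interior cubes, and $O(d^{p+1})$ on each of the $O(d^{1-p})$ cubes meeting the sphere. Therefore
\[
 \PP(\|\bY\|^2<u)-\PP(\chi_p^2<u)
 =\phi_*d^p\Big[\#\{\mathbf k\in\Z^p:\|\mathbf k\|^2<ub/4\}-V_p(ub/4)^{p/2}\Big]+O(1/b).
\]
Let $x\to\infty$ along a sequence realizing \eqref{eq:omega}, and let $b$ be the largest even integer with $ub/4\le x$. The bracket is at most $E_p(x)+O(x^{p/2-1})$. Also $bd^p$ is of exact order $x^{1-p/2}$. Hence $b$ times the left side tends to $-\infty$. Finally, $Q_n=\|\bY\|^2$ unless the signs are constant in every block, which has probability $2^{p-n}$. This proves \eqref{eq:low}. \qed

\appendix

\section{Auxiliary proofs}\label{app:aux}

\subsection{Proof of Lemma~\ref{lem:lowfreq}}

By conjugation we may take $t>0$. Let $\beta^2=\ii t/(1-\ii t)$, so that $|\beta|^2=\rho$. We claim that
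\begin{equation}\label{eq:identity}
 H(\by)\varphi_{\by}(t)=\varphi^{\rm G}_{\by}(t)\,\E\prod_jh(s_j+e_j),\qquad
 e_j=\beta^2s_j+\beta\,\bv_j^\top\mathbf g .
\end{equation}
For real $0<\zeta<1$, Gaussian linearization and completion of the square give
\[
 \E e^{\by^\top\bY+\zeta Q/2}
 =\E\big[e^{\|\by+\sqrt\zeta\mathbf g\|^2/2}H(\by+\sqrt\zeta\,\mathbf g)\big]
 =\frac{e^{w/(2(1-\zeta))}}{(1-\zeta)^{p/2}}\,\E H\Big(\frac{\by}{1-\zeta}+\sqrt{\frac\zeta{1-\zeta}}\,\mathbf g\Big).
\]
The last expectation is even in the square root. It converges locally uniformly when $\operatorname{Re}\zeta<1$, since then $\operatorname{Re}(1-\zeta)^{-1}>0$ and the hyperbolic cosines grow only exponentially in $\mathbf g$. Analytic continuation to $\zeta=\ii t$ proves \eqref{eq:identity}.

\emph{A majorant for the product.} Let $\omega(s)=|s|\wedge|s|^3$. In the strip $|\im\eta|\le1$ we have $|h'(\eta)/h(\eta)|=|\tanh\eta-\eta|\le C\omega(|\eta|)$. So there is $C_0$ such that
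\[
 \Big|\log\frac{h(s+e)}{h(s)}\Big|\le C_0|e|\{\omega(s)+|e|^3\},\qquad s\in\R,\quad e\in\mathbb C,\quad|e|\le1 .
\]
Fix $0<c_0\le1$ with $16C_0c_0^2\le1/4$, and define
\[
 \mu(s,e)=\begin{cases}C_0|e|\{\omega(s)+|e|^3\},&|e|\le c_0,\\[2pt]
 \max\{(\im e)^2/2,\ |e|^2/8\},&|e|>c_0.\end{cases}
\]
Since $0<h(s)\le1$ and $|h(\eta)|\le e^{(\im\eta)^2/2}$, we always have $|h(s+e)|\le\exp\mu(s,e)$. Let $\mu_j=\mu(s_j,e_j)$. Then
\[
 \Big|\prod_jh(s_j+e_j)-H(\by)\Big|\le C\Big(\exp\sum_j\mu_j-1\Big).
\]
If all $|e_j|\le c_0$, this follows from the bound on the logarithm. Otherwise $\sum_j\mu_j\ge c_0^2/8$, and it follows from the triangle inequality. By \eqref{eq:identity} and Lemma~\ref{lem:BL},
\begin{equation}\label{eq:B}
 H(\by)|\varphi_{\by}(t)-\varphi^{\rm G}_{\by}(t)|\le C|\varphi^{\rm G}_{\by}(t)|(e^B-1),\qquad
 B=\sum_j\ell_j\log\E\exp(\mu_j/\ell_j).
\end{equation}

Fix $j$ and drop it from the notation, so that $e=\beta^2s+\beta\sqrt\ell\,N$. Put
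\[
 J_1=\E\exp\big(\mu\mathbbm 1_{\{|e|\le c_0\}}/\ell\big)\ge1,\qquad J_2=\E\big[\exp(\mu/\ell)\mathbbm 1_{\{|e|>c_0\}}\big].
\]
Then $\log\E\exp(\mu/\ell)\le\log J_1+\log(1+J_2)$.

\emph{The term $J_1$.} On $\{|e|\le c_0\}$ we have $|e|\le\rho|s|+\sqrt{\rho\ell}\,|N|$ and $|e|^4\le8\rho s^4+8(\rho^2\ell^2N^4\wedge c_0^4)$. Thus
\[
 \mu/\ell\le C\rho s^4/\ell+C_0\sqrt{\rho/\ell}\,\omega(s)|N|+8C_0(\rho^2\ell N^4\wedge c_0^2N^2).
\]
For $a\ge0$ we have $\log\E e^{a|N|}\le C(a+a^2)$. By the choice of $c_0$,
\[
 \E\exp\{16C_0(\rho^2\ell N^4\wedge c_0^2N^2)\}\le1+16C_0\rho^2\ell\,\E[N^4e^{N^2/4}].
\]
The Cauchy--Schwarz inequality, $\omega(s)^2\le s^4$, $\rho\le t$ and Young's inequality now give
\begin{equation}\label{eq:J1}
 \ell\log J_1\le C\big(ts^4+\sqrt{t\ell}\,|s|^3+t^2\ell^2\big)\le C\theta s^4+C\theta^{-3}t^2(s^4+\ell^2).
\end{equation}

\emph{The term $J_2$.} Let $\nu=1-\rho\ge1/(2+2t^2)$. We have $\im\beta^2=t/(1+t^2)\le\rho\sqrt{2\nu}$ and $(\im\beta)^2\le\rho$. Hence
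\[
 (\im e)^2\le(1+2/\nu)\,2\nu\rho^2s^2+(1+\nu/2)\rho\ell N^2\le6\rho^2s^2+(1-\nu/2)\ell N^2 .
\]
The same bound holds for $|e|^2/4$. So $\mu\le3\rho^2s^2+(1-\nu/2)\ell N^2/2$ on $\{|e|>c_0\}$. For $R\ge0$,
\begin{equation}\label{eq:tailN}
 \E\big[e^{(1-\nu/2)N^2/2}\mathbbm 1_{\{N^2\ge R\}}\big]\le\sqrt{2/\nu}\,e^{-\nu R/4}\le2(1+t)e^{-\nu R/4}.
\end{equation}
Let $c_1=c_0^2/192$. If $t^2s^2>c_1$, we take $R=0$ and obtain
\[
 \ell\log(1+J_2)\le3s^2+C\ell\log(2+t)\le Ct^2s^2\{s^2+\ell\log(2+t)\}\le Ct^2\log(2+t)(s^4+\ell^2).
\]
If $t^2s^2\le c_1$, then $\rho|s|\le c_0/2$, so $|e|>c_0$ forces $N^2\ge c_0^2/(4\rho\ell)$. In addition, $3\rho^2s^2\le3c_1/(1+t^2)\le c_0^2\nu/32$. By \eqref{eq:tailN},
\[
 J_2\le2(1+t)\exp\Big\{-\frac{c_0^2\nu}{32\rho\ell}\Big\}\le2(1+t)\exp\Big\{-\frac c{t(1+t)\ell}\Big\}.
\]
For $t\le1$ this is at most $Ct^2\ell$. The same is true for $t\ge1$ if $t^2\ell\log(2+t)$ is below a small absolute constant. In the remaining case, $\log(1+J_2)\le C\log(2+t)\le Ct^2\ell\log^2(2+t)$. Thus, in all cases,
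\begin{equation}\label{eq:J2}
 \ell\log(1+J_2)\le Ct^2\log^2(2+t)(s^4+\ell^2).
\end{equation}

Summing \eqref{eq:J1} and \eqref{eq:J2} over $j$ gives
\[
 B\le C\theta\Xi+C\Delta u\,t^2\log^2(2+t).
\]
For $t\le\Delta^{-9/20}$, the quantity $\Delta(1+t^2)\log^2(2+t)$ tends to zero uniformly as $\Delta\to0$. Hence $B\le C+u\rho^2/8$ if $c_*$ is small. The lemma follows from \eqref{eq:B}, \eqref{eq:gauss-cf} and $e^B-1\le Be^B$. \qed

\subsection{Proof of Lemma~\ref{lem:highfreq}}

\emph{Step 1: two groups of small vectors.} Let $\eta=1/500$ and $r^2=\lambda/\eta$, and assume $c_*\le\eta^2$. Let $\mathcal J=\{j:\ell_j\le r^2,\ |s_j|\le1\}$. Then
\[
 \sum_{j\notin\mathcal J}\ell_j\le\kappa/r^2+\sum_j\ell_js_j^2\le\eta p+\sqrt{p\lambda\Xi}\le2\eta p .
\]
For a partition $\mathcal J=\mathcal J_1\cup\mathcal J_2$, put $\bS_i=\sum_{j\in\mathcal J_i}\bv_j\bv_j^\top$. For a uniformly random partition, $\E\|\bS_1-\bS_2\|_{\rm F}^2\le\kappa\le\eta p$. Fix a partition with $\|\bS_1-\bS_2\|_{\rm F}^2\le\eta p$. Since $\|\mathbf I_p-\bS_1-\bS_2\|_{\rm F}^2\le2\eta p$, we get $\|\mathbf I_p-2\bS_i\|_{\rm F}^2\le6\eta p$. So each $\bS_i$ has at most $24\eta p$ eigenvalues below $1/4$. By the minimax principle, $\bS_2^{1/2}\bS_1\bS_2^{1/2}$ has at least $0.9p$ eigenvalues that are at least $1/16$.

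\emph{Step 2: differencing.} Define
\[
 \Psi_i(\bxi)=\exp\Big\{-\frac15\sum_{j\in\mathcal J_i}\sin^2(\bv_j^\top\bxi)\Big\},\qquad
 \bY_i=\sum_{j\in\mathcal J_i}\varepsilon_j\bv_j .
\]
For $j\in\mathcal J$ we have $|\E^{\by}e^{\ii a\varepsilon_j}|^2=1-\sin^2a/\cosh^2s_j\le1-\frac25\sin^2a$. Hence $|\E^{\by}e^{\ii\bxi^\top\bY_i}|\le\Psi_i(\bxi)$. Since $2\sin^2a=1-\cos2a$, the function $\Psi_2$ is the characteristic function of a compound Poisson vector $\mathbf Z$.

Apply the Cauchy--Schwarz inequality to the integration over $\bY-\bY_1$, expand the square using an independent copy $\bY_1'$ of $\bY_1$, and integrate over $\bY_2$. This gives
\begin{equation}\label{eq:weyl}
 |\varphi_{\by}(t)|^2\le\E^{\by}\Psi_2\big(t(\bY_1-\bY_1')\big)
 =\E_{\mathbf Z}\big|\E^{\by}e^{\ii t\mathbf Z^\top\bY_1}\big|^2\le\E\Psi_1(t\mathbf Z).
\end{equation}

\emph{Step 3: reduction to a theta series.} For a finite measure $\mu$, nonnegative functions $G_i$ and probability weights $\pi_i$, the H\"older and arithmetic--geometric mean inequalities give
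\begin{equation}\label{eq:holder}
 \Big(\int e^{-\sum_i\pi_iG_i}\dd\mu\Big)^{1/2}\le\sum_i\pi_i\Big(\int e^{-G_i}\dd\mu\Big)^{1/2}.
\end{equation}
Apply Lemma~\ref{lem:select} to $(\bv_j)_{j\in\mathcal J_1}$ with $\boldsymbol\Gamma=\bS_2$. It yields a random $p\times5$ matrix $\mathbf U=(\mathbf u_1,\ldots,\mathbf u_5)$ with $\|\mathbf U\|\le3r$ and $\mathbf U^\top\bS_2\mathbf U\succeq cr^2\mathbf I_5$. By \eqref{eq:weyl}, \eqref{eq:select} and \eqref{eq:holder},
\[
 |\varphi_{\by}(t)|\le\E_{\mathbf U}\Big[\E_{\mathbf Z}\exp\Big\{-\frac c\lambda\sum_{i=1}^5\sin^2(t\mathbf u_i^\top\mathbf Z)\Big\}\Big]^{1/2}.
\]
Poisson summation shows that, for real $a$,
\[
 e^{-c\sin^2a/\lambda}\le\sum_{k\in\Z}e^{-c'(a-k\pi)^2/\lambda}
 =\sqrt{\frac\lambda{\pi c'}}\sum_{m\in\Z}e^{-\lambda m^2/c'}e^{2\ii ma}.
\]
Therefore
\begin{equation}\label{eq:theta1}
 |\varphi_{\by}(t)|\le C\lambda^{5/4}\,\E_{\mathbf U}\Big[\sum_{\mathbf m\in\Z^5}e^{-c\lambda\|\mathbf m\|^2}\Psi_2(2t\mathbf U\mathbf m)\Big]^{1/2}.
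\end{equation}

Given $\mathbf U$, the vectors $\mathbf a_j=\mathbf U^\top\bv_j/(3r)\in\R^5$, $j\in\mathcal J_2$, have length at most $r$ and satisfy $c\mathbf I_5\preceq\sum_j\mathbf a_j\mathbf a_j^\top\preceq\mathbf I_5$. Apply Lemma~\ref{lem:select} to them with $\boldsymbol\Gamma=\mathbf I_5$. It yields a random $5\times5$ matrix $\mathbf U'$ with singular values of exact order $r$. The singular values of $\mathbf B=6r\mathbf U'^\top/(\pi\lambda)$ then lie in $[c,C]$, and
\[
 \Psi_2(2t\mathbf U\mathbf m)\le\exp\Big\{-\frac c\lambda\,\E_{\mathbf U'}\operatorname{dist}(t\lambda\mathbf B\mathbf m,\Z^5)^2\Big\}.
\]
For $(\mathbf a,\mathbf b)\in\R^5\times\R^5$, set
\[
 d_R(\mathbf a,\mathbf b)=(\mathbf a/R,R\mathbf b),\qquad n_\tau(\mathbf a,\mathbf b)=(\mathbf a,\mathbf b-\tau\mathbf a).
\]
For a lattice $\Lambda\subset\R^{10}$, let $\Theta(\Lambda)=\sum_{\mathbf x\in\Lambda}e^{-c_2\|\mathbf x\|^2}$, where $c_2>0$ is a small absolute constant. A second use of \eqref{eq:holder}, now for the sum in \eqref{eq:theta1}, gives
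\begin{equation}\label{eq:theta2}
 |\varphi_{\by}(t)|\le C\lambda^{5/4}\,\E_{\mathbf B}\,\Theta\big(d_{1/\sqrt\lambda}\,n_{t\lambda}\Lambda_{\mathbf B}\big)^{1/2},\qquad
 \Lambda_{\mathbf B}=\mathbf B\Z^5\times\Z^5 .
\end{equation}
The law of $\mathbf B$ does not depend on $t$. It therefore suffices to integrate the right side for a fixed $\mathbf B$.

\emph{Step 4: integration.} We first show that
\begin{equation}\label{eq:count}
 \Theta(d_Rn_\tau\Lambda_{\mathbf B})\le C(R\tau)^{-5},\qquad R\ge1,\quad R^{-2}\le\tau\le R^{-1}.
\end{equation}
In this range, $\|\mathbf k\|\le\|\mathbf k-\tau\mathbf a\|+\tau\|\mathbf a\|$ implies
\[
 \|\mathbf a\|^2/R^2+R^2\|\mathbf k-\tau\mathbf a\|^2\ge c\|\mathbf k\|^2+c(R\tau)^2\|\mathbf a-\mathbf k/\tau\|^2 .
\]
Summing over $\mathbf a\in\mathbf B\Z^5$, and then over $\mathbf k\in\Z^5$, proves \eqref{eq:count}. By \eqref{eq:theta2}, we obtain $|\varphi_{\by}(t)|\le Ct^{-5/2}$ for $1\le t\le\lambda^{-1/2}$. This range contributes at most $CT_1^{-5/2}$.

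For the remaining range let $\tau=t\lambda$, and fix $\tau_0\in[\sqrt\lambda,1]$. By \eqref{eq:count}, the lattice $\Lambda_0=d_{1/\tau_0}n_{\tau_0}\Lambda_{\mathbf B}$ satisfies $\Theta(\Lambda_0)\le C$. Since $d_Rn_\tau d_R^{-1}=n_{R^2\tau}$,
\[
 d_{1/\sqrt\lambda}\,n_{\tau_0+\sigma\tau_0^2}\Lambda_{\mathbf B}=d_{\tau_0/\sqrt\lambda}\,n_\sigma\Lambda_0 .
\]
By Lemma~\ref{lem:GM}, the mean of $\lambda^{5/4}\Theta(d_{1/\sqrt\lambda}n_\tau\Lambda_{\mathbf B})^{1/2}$ over $\tau\in[\tau_0,\tau_0+\tau_0^2]$ is at most
\[
 C\lambda^{5/4}(\tau_0/\sqrt\lambda)^{1/2}=C\lambda\sqrt{\tau_0}.
\]
Cover $[\sqrt\lambda,T\lambda]$ by consecutive intervals of this form. Their total contribution to the integral against $\mathrm dt/t=\mathrm d\tau/\tau$ is at most $C\lambda\int_0^{2T\lambda}\tau^{-1/2}\dd\tau\le C\lambda\sqrt{T\lambda}$. \qed

\section{Technical lemmas}\label{app:tech}

\subsection{The geometric Brascamp--Lieb inequality}

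We use the inequality of \citet{BrascampLieb1976} in the form due to \citet{Ball1989}, written for Gaussian measure.

\begin{lemma}\label{lem:BL}
Let $\bv_j\in\R^p$ be nonzero, with $\sum_j\bv_j\bv_j^\top=\mathbf I_p$ and $\ell_j=\|\bv_j\|^2$. For nonnegative measurable functions $F_j$,
\[
 \E\prod_jF_j(\bv_j^\top\mathbf g)\le\prod_j\Big\{\E F_j\big(\sqrt{\ell_j}\,N\big)^{1/\ell_j}\Big\}^{\ell_j}.
\]
\end{lemma}

\subsection{Selection of five vectors}

\begin{lemma}\label{lem:select}
Let $q\ge5$, and let $\mathbf a_j\in\R^q$ be finitely many vectors with $\|\mathbf a_j\|\le r$ and $\bS=\sum_j\mathbf a_j\mathbf a_j^\top\preceq\mathbf I_q$. Let $\mathbf 0\preceq\boldsymbol\Gamma\preceq\mathbf I_q$. Suppose that $\boldsymbol\Gamma^{1/2}\bS\boldsymbol\Gamma^{1/2}$ has at least $0.9q$ eigenvalues that are at least $c_3>0$. Then there is a random matrix $\mathbf U=(\mathbf u_1,\ldots,\mathbf u_5)$, taking finitely many values, such that $\|\mathbf u_i\|\le r$, $\mathbf U^\top\boldsymbol\Gamma\mathbf U\succeq cr^2\mathbf I_5$, and
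\begin{equation}\label{eq:select}
 \sum_j\sin^2(\mathbf a_j^\top\bxi)\ge\frac c{r^2}\,\E\sum_{i=1}^5\sin^2(\mathbf u_i^\top\bxi),\qquad\bxi\in\R^q .
\end{equation}
Here $c>0$ depends only on $c_3$.
\end{lemma}

\begin{proof}
Draw $j_1,\ldots,j_5$ independently, with probabilities $\|\mathbf a_j\|^2/\tr\bS$. Let $\mathbf G$ be the Gram matrix, with respect to $\boldsymbol\Gamma$, of the unit vectors $\mathbf a_{j_i}/\|\mathbf a_{j_i}\|$. Let $e_5$ denote the fifth elementary symmetric function of the eigenvalues. By the Cauchy--Binet formula,
\[
 \E\det\mathbf G=\frac{5!\,e_5(\boldsymbol\Gamma^{1/2}\bS\boldsymbol\Gamma^{1/2})}{(\tr\bS)^5}
 \ge\frac{5!\,c_3^5}{q^5}\binom{\lceil0.9q\rceil}5\ge2c .
\]
Since $0\le\det\mathbf G\le1$, the event $\{\det\mathbf G\ge c\}$ has probability at least $c$. Condition on this event. Then $\mathbf G\succeq5^{-4}c\,\mathbf I_5$, because $\tr\mathbf G\le5$. Also $\PP(j_i=j)\le C\|\mathbf a_j\|^2$, because $\tr\bS\ge c_3$.

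Let $\mathbf u_i=\lfloor r/\|\mathbf a_{j_i}\|\rfloor\,\mathbf a_{j_i}$. Then $r/2\le\|\mathbf u_i\|\le r$, which gives the bound on $\mathbf U^\top\boldsymbol\Gamma\mathbf U$. For positive integers $k$ we have $|\sin ka|\le k|\sin a|$. Hence
\[
 \sin^2(\mathbf u_i^\top\bxi)\le r^2\|\mathbf a_{j_i}\|^{-2}\sin^2(\mathbf a_{j_i}^\top\bxi),
\]
and taking expectations proves \eqref{eq:select}.
\end{proof}

\subsection{A mean value estimate for theta series}

For a lattice $\Lambda\subset\R^{2d}$, let $\mathfrak a(\Lambda)$ be the supremum of the reciprocal covolumes of its sublattices of all ranks, the zero lattice having covolume one. The group $\mathrm{SL}_2(\R)$ acts on $\R^{2d}=\R^d\times\R^d$ by scalar $2\times2$ blocks. Let $k_\vartheta$ be the rotation by the angle $\vartheta$. We quote a theorem of G\"otze and Margulis; see \citet{BGHM2022}, and \citet{GotzeZaitsev2014} for this formulation. If $sd>2$, then for every $\mathbf h\in\mathrm{SL}_2(\R)$ and every lattice $\Lambda$,
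\begin{equation}\label{eq:GM}
 \int_0^{2\pi}\mathfrak a(\mathbf hk_\vartheta\Lambda)^s\dd\vartheta\le C_{s,d}\,\mathfrak a(\Lambda)^s\|\mathbf h\|^{sd-2}.
\end{equation}
We need $s=1/2$, for which the hypothesis reads $d\ge5$.

\begin{lemma}\label{lem:GM}
With $d_R$, $n_\sigma$ and $\Theta$ as in \eqref{eq:theta2}, for every lattice $\Lambda\subset\R^{10}$ and every $R\ge1$,
\[
 \int_0^1\Theta(d_Rn_\sigma\Lambda)^{1/2}\dd\sigma\le C\,\Theta(\Lambda)^{1/2}R^{1/2}.
\]
\end{lemma}

\begin{proof}
By Minkowski's second theorem, both $\Theta(\Lambda)$ and $\mathfrak a(\Lambda)$ are comparable to $\prod_i\max(1,1/M_i)$, where $M_i$ are the successive minima. Write
\[
 n_\sigma=\mathbf b_\sigma\cdot\frac1{\sqrt{1+\sigma^2}}\begin{pmatrix}1&\sigma\\-\sigma&1\end{pmatrix},\qquad
 \mathbf b_\sigma=\frac1{\sqrt{1+\sigma^2}}\begin{pmatrix}1&-\sigma\\0&1+\sigma^2\end{pmatrix}.
\]
The second factor is a rotation by $\arctan\sigma$. For $0\le\sigma\le1$ and $R\ge1$, the matrix $d_R\mathbf b_\sigma d_R^{-1}$ and its inverse are bounded, so it changes $\mathfrak a$ by a bounded factor. Now apply \eqref{eq:GM} with $\mathbf h=d_R$, $d=5$ and $s=1/2$.
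\end{proof}

\subsection{Eaton's comparison}

The following is a special case of the comparison used by \citet{Eaton1970} and \citet{Pinelis1994}.

\begin{lemma}\label{lem:eaton}
Let $\xi_j$ be independent, bounded and symmetric, with $\E\xi_j^2=1$. For all vectors $\bv_j$ and all real $a$,
\[
 \E\Big(\Big\|\sum_j\varepsilon_j\bv_j\Big\|^2-a\Big)_+^3\le\E\Big(\Big\|\sum_j\xi_j\bv_j\Big\|^2-a\Big)_+^3 .
\]
\end{lemma}

\begin{proof}
We replace one variable at a time. Let $G(\tau)=(\|\mathbf x+\tau\bv\|^2-a)_+^3$ with $\bv\ne\mathbf 0$. After an affine change of variable, $G$ becomes $(\tau^2-b)_+^3$. Its second derivative $6(\tau^2-b)_+^2+24\tau^2(\tau^2-b)_+$ is a nondecreasing convex function of $\tau^2$. Thus $G''$ is convex. The derivative of $\sigma\mapsto G(\sqrt\sigma)+G(-\sqrt\sigma)$ is the mean of $G''$ over $[-\sqrt\sigma,\sqrt\sigma]$, which is therefore nondecreasing in $\sigma$. Jensen's inequality for $\xi_j^2$ gives $\E G(\varepsilon_j)\le\E G(\xi_j)$.
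\end{proof}

\end{document}
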